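\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\high}{\operatorname{high}}

\title{Computing a Geodesic Two-Center of Points\\ in Optimal Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a set of $m$ points in a simple polygon with $n$ vertices. The
geodesic two-center problem asks for two geodesic disks of smallest common
radius that together cover $Q$. We give a Las Vegas algorithm that solves it
exactly in $O(n+m\log m)$ expected time and $O(n+m)$ space, with no general
position assumption. This matches the lower bound for all $n$ and $m$. The
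best previous running time was $O(m(m+n)\log^3(m+n)\log m)$.
\end{abstract}

\section{Introduction}
Placing a few facilities so that every client is close to one of them is a
basic task in facility location and clustering. In the \emph{$k$-center
problem} we are given a set $Q$ of $m$ points in a metric space, and we want
to cover it by $k$ balls of the smallest possible common radius.

In the Euclidean plane the case $k=2$ has a long history. Sharir~\cite{Sharir}
gave the first near-linear algorithm, which was improved by
Eppstein~\cite{Eppstein}, Chan~\cite{Chan2} and Wang~\cite{Wang}. Choi and
Ahn~\cite{ChoiAhn} achieved $O(m\log m)$ deterministic time when a point common
to the two disks is known, and Cho, Oh, Wang and Xue~\cite{COWX} achieved it in
general. Eppstein~\cite{Eppstein} had shown that $\Omega(m\log m)$ time is
necessary in the algebraic decision tree model.

In the \emph{geodesic} version, the points and the centers lie in a simple
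$n$-gon $P$, and distances are lengths of shortest paths in $P$. The case $k=1$
is well understood. The center of $P$ itself can be found in $O(n)$
time~\cite{Ahn}, improving on~\cite{PSR}. The center of $Q$ can be found in
$O(m\log m+m\log^2n)$ time after linear-time preprocessing of $P$~\cite{BW},
improving on~\cite{OhAhn}. For $k=2$ the known bounds are at least quadratic.
Oh, De Carufel and Ahn~\cite{ODA} cover the whole polygon by two optimal disks
in $O(n^2\log^2n)$ time. For a point set $Q$, Oh, Bae and Ahn~\cite{OBA} gave a
deterministic $O(m(m+n)\log^3(m+n)\log m)$-time algorithm, which solves a
separate problem for each of $O(m)$ ways of splitting the geodesic convex hull
of $Q$. We know of no later improvement.

Two difficulties arise in adapting the planar algorithms. They guess a common
point of the two disks, or a separating direction, by packing arguments that
fail in a polygon. They also intersect circles in constant time, while the
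known algorithms for comparable geodesic operations take $O(\log^2n)$
time~\cite{OhAhn}.

In this paper, we compute a geodesic two-center of $Q$ in $O(n+m\log m)$
expected time (Theorem~\ref{thm:main}). For the first difficulty, we show that
the one-center of $Q$ is the only common point that has to be tried. If it
cannot be added to both clusters, the optimal radius is determined by a constant
number of points. For the second, we intersect two geodesic circles in
$O(\log n)$ time within the convex hull of a constant number of points, and we
design a decision algorithm that needs no other intersections.

Several ideas come from earlier work. Treating overlapping disks separately, by
sorting around a common point and searching a monotone matrix, is the approach
of~\cite{Sharir,Eppstein,Chan2}, and sampling the rows of that matrix is used
in~\cite{Chan2}. Cho et al.~\cite{COWX} try the midpoint of a farthest pair
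together with a grid of points, and in the remaining case they recover one
cluster from two points on the boundary of its disk. This is the closest
precedent of Lemma~\ref{lem:far}. Our stacks play the role of the circular
hulls in~\cite{Wang}. Moving centers to extremal positions and using a
pseudo-disk property are also central to~\cite{OBA}.

\section{Preliminaries}
We work in the real RAM, where algebraic computations of constant size take
constant time. Let $\pi(x,y)$ be the geodesic from $x$ to $y$ in $P$ and
$d(x,y)$ its length. The disk $D_r(x)$ consists of the points at distance at
most $r$ from $x$, and its \emph{circle} of those at distance exactly $r$. For
subsets of $P$, \emph{convex} means geodesically convex, and $\ch(X)$ is the
convex hull of $X$. The smallest disk containing $X$ has radius $\rad(X)$, and
its center is the \emph{center} of $X$. We write $X+o$ for $X\cup\{o\}$.

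We use the following standard facts. The first three hold because $P$ is a
CAT(0) space~\cite{Bishop,BH}, and the fourth is a case of Helly's topological
theorem~\cite{Helly}. For the last see~\cite{PSR,AFW}.
\begin{enumerate}[(F1)]
\item If $z\in\pi(x,y)$ and $d(x,z)=t\,d(x,y)$, then for every $a$,
\[d(a,z)^2\le(1-t)d(a,x)^2+t\,d(a,y)^2-t(1-t)d(x,y)^2.\]
Thus disks are strictly convex. Also, if $c$ is the center of $X$, then
$\max_{q\in X}d(a,q)^2\ge\rad(X)^2+d(a,c)^2$ for every $a$.
\item A point $x$ outside a closed convex set $K$ has a unique nearest point in
$K$, its \emph{projection}. The projection is strictly closer than $x$ to every
point of $K$.
\item If $\theta$ is the angle inside $P$ between $\pi(x,a)$ and $\pi(x,b)$,
capped at $\pi$, then
$d(a,b)^2\ge d(x,a)^2+d(x,b)^2-2d(x,a)d(x,b)\cos\theta$.
\item Finitely many closed convex sets have a common point if every three do.
\item The geodesics among three points $a,b,c$ separate at \emph{junctions}
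$a',b',c'$. Unless these coincide, the remaining parts bound a
\emph{pseudo-triangle}. Its sides are chains bulging inward, and its interior
avoids $\bd P$. The tangents of the sides and the lines entering through the
corners take every direction exactly once. Each point of $\ch(\{a,b,c\})$ lies
on a geodesic from $a$ to $\pi(b,c)$, and such a geodesic follows $\pi(a,b)$ or
$\pi(a,c)$ except for its last segment. For finite $X$, the boundary of
$\ch(X)$ consists of geodesics between points of $X$.
\end{enumerate}

After $O(n)$ preprocessing, distances, junctions and ray shooting queries take
$O(\log n)$ time each. In the same time we obtain a geodesic as a search tree
of height $O(\log n)$, with the distances of its vertices from the
source~\cite{GH,Hershberger,HS}; see also~\cite[Section~3.1]{OhAhn}. Note that
$m\log n=O(n+m\log m)$, and $m^{1-\delta}\log^{c}(n+m)=O(n+m)$ for all
constants $\delta,c>0$.

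\subsection{Intersecting Geodesic Circles}
\begin{lemma}\label{lem:circles}
Let $S$ be a set of $O(1)$ points, $a,b\in S$, and $r>0$. In $O(\log n)$ time
we can find
\begin{enumerate}[(a)]
\item the points at distance $r$ from $a$ on the geodesics between points of
$S$, and
\item the points $x\in\ch(S)$ with $d(x,a)=d(x,b)=r$ for which $\pi(x,a)$ and
$\pi(x,b)$ start in different directions.
\end{enumerate}
\end{lemma}
\begin{proof}
We run $O(1)$ searches and check their outputs by distance queries. So it
suffices that each required point is found by one of them.

The basic search is a simultaneous binary search as in~\cite{KS}. Let $\alpha$
and $\beta$ be curves stored in trees of height $O(\log n)$, and let $\xi,\eta$
be coordinate functions. Suppose both are nondecreasing along $\alpha$, while
along $\beta$ the first strictly increases and the second strictly decreases.
Probe points $A\in\alpha$ and $B\in\beta$. If $A\le B$ in both coordinates,
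discard $\alpha$ before $A$, and if $A\ge B$, discard $\alpha$ after $A$.
Otherwise discard $\beta$ after $B$ if $\xi(A)<\xi(B)$, and before $B$ if
$\xi(A)>\xi(B)$. No common point is discarded, so we find it in $O(\log n)$
time.

Inside the pseudo-triangle of $a,z_1,z_2$, the circle of $a$ is part of the
curve obtained by prolonging the geodesics from $a$ tangentially, from the
corner $a'$ and its two sides, to total length $r$. By (F5) this is a
Euclidean convex curve that turns by less than $\pi$, with one circular arc per
vertex. We can search it through the trees of the two sides. Call it a
\emph{front} of $a$.

\emph{Normals at an angle of at least $\pi/2$.} Suppose a front meets a convex
chain or another front, and their outer normals there make an angle of at least
$\pi/2$. For one of eight fixed choices of the vertical direction, the point
lies on a strictly concave graph and a convex graph, each being one of $O(1)$
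pieces of its curve. Apply the basic search to the derivatives to find an
abscissa $\xi_0$ with a common slope $s$. If there is none, take the end of the
common domain where the slopes are closest, and an $s$ between them. After
subtracting $s\xi$ from both functions, the basic search applies on each side
of $\xi_0$.

This proves (a) for the side of $\pi(z_1,z_2)$ that bounds the pseudo-triangle,
because geodesics from $a$ arrive there from the interior. The rest of
$\pi(z_1,z_2)$ lies on $\pi(a,z_1)\cup\pi(a,z_2)$, where binary search suffices.

For (b) we may now assume that $x$ is on no geodesic between points of $S$.
Prolonging $\pi(a,x)$ to the boundary of $\ch(S)$ shows that $x$ is interior to
the pseudo-triangle of $a$ and two points of $S$. So $x$ lies on one of $O(1)$
fronts of $a$, and likewise of $b$. Let $u_z$ be the initial direction of
$\pi(x,z)$ for $z\in S$. No two of these directions are opposite, and no closed
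half-plane contains them all. It remains to treat an acute angle between $u_a$
and $u_b$.

\emph{Normals at an acute angle.} Let $W$ be the Euclidean wedge at $x$ spanned
by $u_a$ and $u_b$, and $W'$ the opposite wedge. Suppose we know a point
$y\ne x$ in $W\cup W'$. Let $\eta$ be the Euclidean distance from $y$. Let
$\xi$ be the abscissa for one of the eight vertical directions in which both
normals point upward. Along a front, the sign of the derivative of $\eta$ is
given by the side of the normal line on which $y$ lies. Hence, by computing
tangents to the sides of the pseudo-triangle, we can cut each front into $O(1)$
pieces on which $\xi$ is strictly monotone and $\eta$ is strictly monotone or
constant. Since $y\in W\cup W'$, the two derivatives $d\eta/d\xi$ at $x$ have
opposite signs, or exactly one of them vanishes. So $x$ is an endpoint of a
piece or is found by the basic search.

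We finish by giving $O(1)$ candidates for $y$ that do not depend on $x$.
Suppose first that some $u_z$ points into $W'$. Then $x$ is interior to the
pseudo-triangle of $a,b,z$. By (F5), the line through $x$ with direction $u_a$
crosses the side $b'z'$ exactly once, with $b'$ on the side into which $u_b$
points. The same holds with $a$ and $b$ exchanged. Thus the junction $z'$ lies
in $W'$.

Otherwise there are $z_a,z_b\in S$ with $u_{z_a}$ strictly between $-u_b$ and
$u_a$, and $u_{z_b}$ strictly between $u_b$ and $-u_a$. Put
$\gamma_a=\pi(a,z_b)$ and $\gamma_b=\pi(b,z_a)$. We are done if $a$ or $b$ is in
$W$, so assume otherwise, and let $v$ be the first point of $\pi(x,a)$ on
$\bd P$. Consider the pseudo-triangles of $x,a,z_b$ and of $x,b,z_a$. They show
that every ray from $x$ in $W$ hits both $\gamma_a$ and $\gamma_b$, and that the
ray $u_a$ hits $\gamma_b$ no later than $v$ and $\gamma_a$ no earlier than $v$.
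On the ray $u_b$ the order is reversed. So $\gamma_a$ and $\gamma_b$ have a
common point $y\in W$ visible from $x$.

Let $g_a$ be the later of the junctions of $\gamma_a$ with $\pi(a,b)$ and
$\pi(a,z_a)$, and define $g_b$ symmetrically. As $y\in\pi(b,z_a)$, (F5) shows
that $y$ precedes $g_a$ on $\gamma_a$ or lies on the edge following $g_a$. In
the first case $g_a\in W$, because the points of $\gamma_a$ just past $W$ are
reached from $x$ in directions beyond $u_b$, unlike all points of
$\pi(a,b)\cup\pi(a,z_a)$. So either $g_a$ or $g_b$ is in $W$, or $y$ lies on the
two edges following them. In the latter case these edges are not collinear.
Otherwise they would overlap across $W$ in opposite directions and so be part
of $\pi(a,b)$, contrary to the choice of $g_a$. The candidates are therefore the
points of $S$, the junctions, and the crossings of edges following junctions.
\end{proof}

\subsection{Randomized Tools}
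A \emph{basis} of an optimum is a minimal set of constraints with the same
optimum. By (F4), the center of a set has a basis of at most three points. The
unique minimizer of a function with convex sublevel sets over a nonempty
intersection of disks has a basis of at most two disks. In all our problems
local optima are global, so the constraints in a basis are tight.

\begin{lemma}[Clarkson~\cite{Clarkson}, see also~\cite{GW}]\label{lem:clarkson}
An LP-type problem with $s$ constraints and bases of constant size can be
solved with an expected number of $O(s)$ violation tests and $O(\log s)$
subproblems of constant size. The optimum of a fixed set of constraints
together with $k$ random ones violates $O(s/k)$ constraints in expectation.
\end{lemma}

Put $T(s)=s\log n+\sqrt s\log^2n$. The projection of a point onto the
intersection of $O(1)$ disks of radius $r$ lies in the hull of the point and
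the centers, by (F2). It is the point itself, or its projection onto one disk,
or a point as in Lemma~\ref{lem:circles}(b). So we can compute it, or detect
that the intersection is empty, in $O(\log n)$ time. Parametric
search~\cite{Megiddo} then gives the center of $O(1)$ points in $O(\log^2n)$
time (see also~\cite{OhAhn}). By Lemma~\ref{lem:clarkson}, both problems take
$O(T(s))$ expected time for $s$ points.

The next lemma is Chan's optimization technique, applied to the $c+1$ subsets
obtained by omitting one of $c+1$ equal parts of the input.

\begin{lemma}[Chan~\cite{Chan1}]\label{lem:chan}
Let $c$ be a constant, and let $\omega(S)$ always equal the maximum of $\omega$
over the subsets of $S$ with at most $c$ elements. Suppose that
``$\omega(S)>t$'' can be decided in $O(T(|S|))$ expected time, and that $\omega$
can be evaluated on sets of constant size in $O(\log^2n)$ time. Then
$\omega(S)$ can be computed in $O(T(|S|))$ expected time.
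\end{lemma}

\section{Bipartition Relative to the One-Center}
Let $o$ be the center of $Q$, let $R=\rad(Q)$, and let $B\subseteq Q$ be a basis
of $o$. Let $r^*$ be the radius of an optimal two-center. We may assume that
$0<r^*<R$. Fix a bipartition $(Q_1,Q_2)$ of $Q$ into sets of radius at most
$r^*$. We say that $o$ is \emph{shared} if $\rad(Q_1+o)\le r^*$ and
$\rad(Q_2+o)\le r^*$.

\subsection{When the One-Center Is Not Shared}
Let $c_r(X)$ be the projection of $o$ onto $\bigcap_{q\in X}D_r(q)$.

\begin{lemma}\label{lem:far}
Let $X\subseteq Q$ satisfy $\rad(X)\le r<\rad(X+o)$. Then each point in a basis
of $c_r(X)$ is at distance more than $2r$ from some point of $B\setminus X$.
\end{lemma}
\begin{proof}
Let $c=c_r(X)$ and $t=d(o,c)$, so $t>r$. Let $\{a_1,a_2\}$ be the basis,
possibly with $a_1=a_2$, and let $\theta_i$ be the angle at $c$ between
$\pi(c,o)$ and $\pi(c,a_i)$. If $\theta_1+\theta_2<\pi$, some direction at $c$
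makes an acute angle with all three geodesics, which contradicts the choice of
$c$. Hence $\cos\theta_1+\cos\theta_2\le0$, and (F3) gives
\[d(o,a_1)^2+d(o,a_2)^2\ge2t^2+2r^2>4r^2.\]
Each term on the left is at most $R^2$, so $R^2+d(o,a_i)^2>4r^2$ for $i=1,2$.
By (F1) applied to $B$, some $p\in B$ has $d(a_i,p)>2r$. This point is not in
$X$, since $\rad(X)\le r$.
\end{proof}

\begin{lemma}\label{lem:unshared}
In $O(T(m))$ expected time we can compute at most eight bipartitions of $Q$,
one of which is optimal if $o$ is not shared.
\end{lemma}
\begin{proof}
We try every $B'\subseteq B$. For $S\subseteq Q$ and $r\ge0$, put
\[A=A(S,r)=(B\setminus B')\cup\{q\in S: d(q,p)>2r\text{ for some }p\in B'\}.\]
Say that $S$ \emph{passes} at $r$ if $\rad(A+o)\le r$, or if some $X$ with
$A\subseteq X\subseteq S\cup A$ has $\rad(X)\le r$ and $\rad(S\setminus X)\le r$.
Passing is preserved when $r$ grows or $S$ shrinks. There is a least radius
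$\omega(S)$ at which $S$ passes, and it is the radius of a subset of
$S\cup B+o$.

If $\rad(A)>r$, then $S$ fails, and so does a subset of at most three points.
Suppose that $\rad(A)\le r<\rad(A+o)$. For any $X$ as above,
Lemma~\ref{lem:far} places the basis of $c_r(X)$ in $A$. Hence
$c_r(X)=c_r(A)$ and $X\subseteq D_r(c_r(A))$. So $S$ passes if and only if
\begin{equation}\label{eq:test}
\rad\bigl(S\setminus D_r(c_r(A))\bigr)\le r.
\end{equation}
If it fails, so does a subset of at most five points: at most two for the basis
of $c_r(A)$, and at most three that violate~\eqref{eq:test}. Thus passing can be
decided in $O(T(|S|))$ expected time, and Lemma~\ref{lem:chan} with $c=5$
computes $r=\omega(Q)$. If $c_r(A)$ exists, we output the bipartition defined by
$D_r(c_r(A))$.

Now let $\rad(Q_1+o)>r^*$ and $B'=B\cap Q_2$. Then $A(Q,r^*)\subseteq Q_1$, so
$Q$ passes at $r^*$. By Lemma~\ref{lem:far},
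$c_{r^*}(A(Q,r^*))=c_{r^*}(Q_1)$, and this point is at distance more than $r^*$
from $o$. Therefore $\rad(A(Q,r)+o)>r$ for all $r\le r^*$. By the optimality of
$r^*$ we get $\omega(Q)=r^*$, and the output is optimal by~\eqref{eq:test}.
\end{proof}

\subsection{When the One-Center Is Shared}
We add $o$ to both clusters from now on, so we may assume that $o\notin Q$. The
\emph{ray} of $w\in\bd P$ is $\pi(o,w)$. For each $q\in Q$ we find, by ray
shooting, a point $w(q)\in\bd P$ whose ray contains $q$. We sort $Q$ by the
positions of these points on $\bd P$, breaking ties arbitrarily.

Let $X=D_{r_1}(x)$ and $Y=D_{r_2}(y)$ both contain $o$, and put
$f(z)=(d(x,z)-r_1)-(d(y,z)-r_2)$. We say that $X$ \emph{beats} $Y$ at $w$ if
$f<0$ at the last point of the ray of $w$ in $X\cup Y$. In that case $X$
contains the part of the ray in $Y$. Otherwise $Y$ contains the part of the ray
in $X$. The next lemma is our form of the pseudo-disk property.

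\begin{lemma}\label{lem:interval}
The points of $\bd P$ at which $X$ beats $Y$ form a cyclic interval.
\end{lemma}
\begin{proof}
Suppose $w_1,\dots,w_4$ are in cyclic order, and $X$ beats $Y$ at $w_1,w_3$ but
not at $w_2,w_4$. Let $z_i$ be the last point of the $i$th ray in $X\cup Y$. The
piecewise geodesic curves $w_1z_1xz_3w_3$ and $w_2z_2yz_4w_4$ must meet. By the
triangle inequality, $z_1xz_3$ lies in $X\cap\{f<0\}$ and $z_2yz_4$ lies in
$Y\cap\{f\ge0\}$. The remaining parts avoid $X\cup Y$. So an odd ray and an even
ray meet outside $X\cup Y$. They coincide up to that point and hence have the
same $z_i$, a contradiction.
\end{proof}

A \emph{chord} is a geodesic $\sigma=\pi(e^+,e^-)$ through $o$ with
$e^+,e^-\in\bd P$. Its endpoints cut the sorted sequence into two lists
$U=(u_1,u_2,\dots)$ and $L=(l_1,l_2,\dots)$, both ordered from $e^+$ to $e^-$.
Let $U_j$ and $L_i$ be their prefixes of lengths $j$ and $i$, and put
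\[r_1(i,j)=\rad\bigl((U_j\cup L_i)+o\bigr),\qquad
r_2(i,j)=\rad\bigl((Q\setminus(U_j\cup L_i))+o\bigr).\]

\begin{lemma}\label{lem:chord}
In $O(\log n)$ time we can find at most three chords such that, if $o$ is
shared, one of them has $\min_{i,j}\max\{r_1(i,j),r_2(i,j)\}=r^*$.
\end{lemma}
\begin{proof}
Take two disks of radius $r^*$ that contain $o$ and together cover $Q$. Color
$\bd P$ by whether the first beats the second, and give $q$ the color of $w(q)$.
Each color class lies in one disk. By Lemma~\ref{lem:interval} it suffices to
find a chord whose ends have different colors. Both colors occur in $B$, since
$r^*<R$.

If $B=\{p,p'\}$, take $\pi(w(p),w(p'))$. Let $|B|=3$. No two of the directions
from $o$ to $B$ make an angle of $\pi$ or more, and the three do not fit in an
angle less than $\pi$. So $o$ is interior to $P$, and the opposite of each
direction lies between the other two. For each $p\in B$, take $e^+=w(p)$ and
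shoot from $o$ in the opposite direction to get $e^-$. If $p$ is the point whose
color is unique in $B$, then $e^-$ has the other color by
Lemma~\ref{lem:interval}.
\end{proof}

\section{Decision Algorithm for a Chord}\label{sec:decision}
Given a chord $\sigma$ and $r>0$, we compute for every $i$ the largest $j$ with
$r_1(i,j)<r$, if there is one.

We first decrease $r$ by an infinitesimal. Then we move the points of $Q$ one at
a time toward $o$ along their rays, by successively smaller infinitesimals. The
condition becomes $r_1(i,j)\le r$. Each elementary test involves $O(1)$ points of
$Q$, so it can be done symbolically in constant time. All disks and circles in
this section have radius $r$. The distance from a fixed point takes each value
at most twice along a geodesic. So the perturbation ensures the following.
\begin{enumerate}[(G1)]
\item The points of $Q+o$ are distinct, and no vertex of $P$ is equidistant from
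two of them. Hence two of their circles have finitely many common points, and
from each such point the geodesics to the two centers start in different
directions.
\item No point lies on three curves among $\sigma$ and the circles of the points
of $Q$.
\end{enumerate}

The chord divides $P$ into closed convex parts $H\supseteq U$ and
$H'\supseteq L$ with $H\cap H'=\sigma$. We search for centers in $H$. A second
run, with $U$ and $L$ exchanged, handles $H'$. Put
\[\Omega=H\cap D_r(o),\qquad C(X)=\Omega\cap\bigcap_{q\in X}D_r(q),\qquad
K(X)=\ch(X\cup\{e^+,e^-\}).\]
Our goal is the largest $j$ with $C(U_j\cup L_i)\neq\emptyset$, for each $i$. We
say that $x$ \emph{covers} $q$ if $d(x,q)\le r$, and that $q$ is \emph{tight} at
$x$ if equality holds. We omit braces around small sets.

\subsection{Reaches and Frontiers}
Extend $\sigma$ to a line $\hat\sigma$ by attaching an abstract half-line at each
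end. The points of $\hat\sigma$ covered by $x\in\Omega$ form an interval
containing $o$. The \emph{reaches} $\rho^+(x)$ and $\rho^-(x)$ are the lengths of
its parts toward $e^+$ and $e^-$. By (F1) they are continuous, and
$\rho^\pm(z)>\min\{\rho^\pm(x),\rho^\pm(y)\}$ for every interior point $z$ of
$\pi(x,y)$. Thus $\rho^\pm$ has a unique local maximizer $\opt^\pm(X)$ on a
nonempty $C(X)$.

For $x,y\in\Omega$ we say that $x$ beats $y$ if $D_r(x)$ beats $D_r(y)$, and
``at $q$'' means at $w(q)$. We use the following observations throughout.
\begin{enumerate}[(O1)]
\item $x$ beats $y$ at $e^\pm$ if and only if $\rho^\pm(x)>\rho^\pm(y)$.
\item If $d(x,q)\le r\le d(y,q)$, then $y$ does not beat $x$ at $q$. If one of the
inequalities is strict, then $x$ beats $y$ at $q$. This holds because the ray
avoids $D_r(y)$ beyond $q$.
\item If $y\in\Omega\setminus K(X)$, its projection onto $K(X)\cap H$ is strictly
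closer to every point of $K(X)\cup H'$. This follows from (F2), as every path
from $y$ to $H'$ meets $\sigma$. In particular, the projection lies in $\Omega$
and both of its reaches are larger.
\end{enumerate}

Reaches take $O(\log n)$ time by Lemma~\ref{lem:circles}(a). For $|X|=O(1)$ we
can also compute $x=\opt^\pm(X)$, or detect $C(X)=\emptyset$, in $O(\log n)$
time by testing $O(1)$ candidates. Indeed, $x\in K(X)$ by (O3). If $x\in\sigma$,
it is an end of $\sigma\cap C(X)$. Otherwise some point of $X+o$ is tight. If two
are, Lemma~\ref{lem:circles}(b) finds $x$. If only $a$ is, let $v\in\hat\sigma$
be the end of the reach being maximized. Then $d(a,v)=2r$ and $x$ is the
midpoint of $\pi(a,v)$, since otherwise moving toward the midpoint increases the
reach. Lemma~\ref{lem:circles}(a) finds $v$.

We say that $y$ \emph{dominates} $x$ if neither reach of $y$ is smaller than
that of $x$. The next lemma is related to the fact that the bisector of two
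points on one side of a diagonal crosses it at most once~\cite{AAS}.

\begin{lemma}\label{lem:dominate}
If $y$ dominates $x$, then $y$ covers every point of $H'$ covered by $x$.
\end{lemma}
\begin{proof}
Let $v_1,v_2$ be the ends of $\sigma\cap D_r(x)$, so that $d(y,v_i)\le d(x,v_i)$.
Suppose that $x$ covers $b\in H'$ and $y$ does not. Then $\pi(x,b)$ meets $\sigma$
at a point $z$ between $v_1$ and $v_2$. Every point of $\pi(x,z)$ is strictly
closer to $x$ than to $y$, so this path avoids $\pi(y,v_1)\cup\pi(y,v_2)$. It
stays in $H$, and hence in $\ch(y,v_1,v_2)$. Thus $x\in\pi(v_1,z')$ for some
$z'\in\pi(y,v_2)$, and
\[d(v_1,x)+d(x,v_2)\le d(v_1,z')+d(z',v_2)\le d(v_1,y)+d(y,v_2).\]
Equality must hold throughout. So $x$ and $y$ both lie on $\pi(v_1,z')$, at the
same distance from $v_1$. This gives $x=y$, a contradiction.
\end{proof}

For $X\subseteq U$, the \emph{frontier} $F(X)$ is the set of points of $C(X)$
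dominated by no other point of $C(X)$. By (O3), $F(X)\subseteq K(X)$, and in
particular $F(\emptyset)\subseteq\sigma$. If $y$ dominates $x$, so does all of
$\pi(x,y)$. Hence whether $x\in C(X)$ lies on $F(X)$ depends only on the points of
$X$ that are tight at $x$.

\begin{lemma}\label{lem:frontier}
Let $X\subseteq U$ with $C(X)\neq\emptyset$.
\begin{enumerate}[(a)]
\item $F(X)$ is a point or a simple curve from its \emph{left end} $\opt^-(X)$ to
its \emph{right end} $\opt^+(X)$. Along it, $\rho^-$ strictly decreases and
$\rho^+$ strictly increases.
\item If $x,y\in C(X)$ cover $l\in L$, then so does every $z\in F(X)$ with
$\rho^-(x)\le\rho^-(z)\le\rho^-(y)$.
\item If $Y\subseteq L$ and $C(X\cup Y)\ne\emptyset$, then $\opt^-(X\cup Y)$ is
the leftmost point of $F(X)$ that covers $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y\neq x$ dominates $x$, their midpoint exceeds $x$ in both reaches. So $F(X)$
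is compact, and $\rho^-$ is injective on it. Its values there lie between
$\rho^-(\opt^+(X))$ and $\rho^-(\opt^-(X))$. For $s$ in this range, the maximizer
$z$ of $\rho^+$ on $C(X)\cap\{\rho^-\ge s\}$ lies on $F(X)$. It has $\rho^-(z)=s$,
since otherwise we could move it toward $\opt^+(X)$. This proves (a). In (b), $z$
dominates a point of $\pi(x,y)$ with the same value of $\rho^-$. Now (b) and (c)
follow from Lemma~\ref{lem:dominate}.
\end{proof}

\subsection{Thresholds}
Fix a sign and drop it from $e$, $\rho$ and $\opt$. Cut the cyclic order
\[e^+,\ u_1,u_2,\dots,\ e^-,\ \dots,l_2,l_1\]
just before $e$ to obtain a linear order $\prec$. Our first lemma confines an
optimum to the hull of four points, where Lemma~\ref{lem:circles} can be used.

\begin{lemma}\label{lem:local}
Let $y=\opt(X)$, and let $g,h\in Q$ satisfy $g\preceq q\preceq h$ for all $q\in X$.
If $d(y,g)\ge r$, $d(y,h)\ge r$, and $C(X\cup\{g,h\})$ contains a point $x\ne y$,
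then $y\in K(g,h)$.
\end{lemma}
\begin{proof}
Suppose not, and let $\bar y$ be the projection given by (O3). It is not in
$C(X)$, since $\rho(\bar y)>\rho(y)$. Let $x'$ be the midpoint of $\pi(x,y)$ and
let $y'$ be the first point of $\pi(\bar y,x')$ in $C(X)$. Some $q\in X$ is tight
at $y'$. So $y'$ beats $y$ neither at $q$ nor at $e$.

Let $\bar g$ be the last point in $D_r(y)$ on the ray of $w(g)$. It lies on
$\pi(o,g)$ and has $d(y,\bar g)=r$. Its distance from $\bar y$ is less than $r$ by
(O3), and its distance from $x'$ is less than $r$ by (F1). Hence $d(y',\bar g)<r$,
and $y'$ beats $y$ at $g$. The same holds at $h$, which contradicts
Lemma~\ref{lem:interval}.
\end{proof}

We say that $\mu\in Q$ \emph{supports} $x$ if $\mu$ is tight at $x$ and either
\begin{enumerate}[(i)]
\item $x=\opt(\mu,a)$ for some $a\succeq\mu$ in $Q$, or
\item the sign is $+$, $\mu\in U$, and $x\in F(\mu)$.
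\end{enumerate}
For $g\prec\mu$ in $Q$, put $E(g,\mu)=\{z\in C(\mu):d(z,g)\ge r\}$.

\begin{lemma}\label{lem:support}
If $\mu$ supports $x$, $g\prec\mu$ and $d(x,g)<r$, then $\rho(z)<\rho(x)$ for all
$z\in E(g,\mu)$.
\end{lemma}
\begin{proof}
Suppose $\rho(z)\ge\rho(x)$. Then $x$ beats $z$ at $g$, but neither at $e$ nor at
$\mu$. In case (i), $z\ne x$ does not cover $a$, so $x$ beats $z$ at $a$. In case
(ii), $z$ does not dominate $x$, so $x$ beats $z$ at $e^-$. Both contradict
Lemma~\ref{lem:interval}.
\end{proof}

\begin{lemma}\label{lem:threshold}
Given $g\prec\mu$ and a set $Z$ of at most two points, we can compute in
$O(\log n)$ time a \emph{threshold} $\tau_Z(g,\mu)\ge-\infty$ such that
\begin{enumerate}[(a)]
\item $\rho(z)\le\tau_Z(g,\mu)$ for all $z\in E(g,\mu)\cap K(Z+g)$, and
\item $\rho(x)>\tau_Z(g,\mu)$ whenever $\mu$ supports $x$ and $d(x,g)<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
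Let $K=K(Z\cup\{g,\mu\})$. The candidates are $\opt(\mu)$ and the points of $K$
where the circle of $g$ meets the circle of $\mu$, the circle of $o$, or a
geodesic between two of the points spanning $K$. Return the largest value of
$\rho$ at a candidate in $E(g,\mu)$, or $-\infty$ if there is none. Then (b)
follows from Lemma~\ref{lem:support}.

For (a) we show that some maximizer $z$ of $\rho$ on $E(g,\mu)\cap K$ is a
candidate. If $d(z,g)>r$, then $z$ is a local maximizer on $C(\mu)\cap K$, so
$z=\opt(\mu)$. Suppose that $d(z,g)=r$ and $z$ is not a candidate. Then $z$ is an
interior point of $C(\mu)\cap K$ in the plane. Let $v\in\hat\sigma$ be the end of
its reach. Points near $z$ at distance less than $r$ from $v$ have a larger reach,
so they are at distance less than $r$ from $g$. Hence $\pi(z,v)$ and $\pi(z,g)$,
which both have length $r$, start in the same direction.

If $g=v$, slide $z$ along the circle of $g$ in either direction. Otherwise both
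geodesics pass through the first vertex $u$ of $P$ on $\pi(z,g)$, and
$d(u,g)=d(u,v)$. In this case slide $z$ along the circle in the direction that
wraps $\pi(z,g)$ around $u$. In both cases $d(z,v)\le r$ throughout. So $z$
remains a maximizer until it reaches the boundary of $C(\mu)\cap K$, where it is a
candidate. It does get there, since the circle cannot close up around a point of
$\sigma\cup\bd P$ without meeting this set.
\end{proof}

\subsection{Computing the Frontiers of All Prefixes}
We first replace $U$ by its longest prefix with $C(U)\ne\emptyset$. By (F4), the
first index at which $C$ becomes empty is determined by three points, and
emptiness can be tested by Lemma~\ref{lem:clarkson}. So Lemma~\ref{lem:chan},
applied to the negated index, finds this prefix in $O(T(m))$ expected time.

For each sign we compute $y_j=\opt(U_j)$ for all $j$, as follows. Find a basis $Z$
of $\opt(U)$ by Lemma~\ref{lem:clarkson} and write $\tau=\tau_Z$. We keep a stack
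of points of $U$. An entry $s$ directly above $s'$ has $\low(s)=\tau(s',s)$, and
the bottom entry has $\low(s)=-\infty$. Step $j$ has two parts.
\begin{enumerate}[1.]
\item If $y_{j-1}$ covers $u_j$, set $y_j=y_{j-1}$. Otherwise let $s$ be the top
entry and $y=\opt(s,u_j)$. If $\rho(y)>\low(s)$ and $y$ covers $Z\cap U_j$, accept
$y$ as $y_j$. If not, pop $s$ and repeat. If the stack is empty, set
$y_j=\opt(u_j)$.
\item While the top entry $s$ has $\tau(s,u_j)\le\low(s)$, pop it. Then push $u_j$.
\end{enumerate}
The values $\low$ increase upward, and all steps together take $O(m\log n)$ time.

Call $x$ \emph{active for} $\mu\in U$ if $\mu$ supports $x$, $x\in K(Z+\mu)$, and
$d(x,g)<r$ for all $g\prec\mu$ in $U$. If $x\in C(U_j)$ is active for $\mu\in U_j$,
then Lemma~\ref{lem:threshold} gives
\begin{equation}\label{eq:active}
\low(\mu)<\rho(x),\qquad\text{and}\qquad
\rho(x)\le\tau(\mu,u)\quad\text{for all }u\in U_j\text{ with }\mu\prec u.
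\end{equation}

\begin{lemma}\label{lem:prefix}
Step $j$ computes $y_j$ correctly. After it, the stack contains every $\mu\in U_j$
that has an active point in $C(U_j)$.
\end{lemma}
\begin{proof}
We use induction on $j$. Call a pop safe if the entry has no active point in
$C(U_j)$. The pops in part~2 are safe by~\eqref{eq:active}. For part~1, suppose
that $y_{j-1}$ does not cover $u_j$. Then the true $y_j$ has basis $\{u_j\}$ or
$\{\mu,u_j\}$.

In the second case $y_j$ is active for $\mu$. It is supported by $\mu$, and no
third point is tight by (G2). If $y_j=\opt(U)$, it lies in $K(Z)$. Otherwise it
fails to cover some $h\in Z$, necessarily with $u_j\prec h$, and it lies in
$K(\mu,h)$ by Lemma~\ref{lem:local} with $x=\opt(U)$. So $\mu$ stays on the stack
as long as the pops are safe. In particular, the answer for an empty stack is
correct.

Consider $y=\opt(s,u_j)$. If $y=y_j$ and it is rejected, then
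$\rho(y_j)\le\low(s)$, and the pop is safe by~\eqref{eq:active}. Now let
$y\ne y_j$. Then $\rho(y)>\rho(y_j)$, the basis is $\{\mu,u_j\}$ with $\mu$ below
$s$, and $y$ does not cover $\mu$. By Lemma~\ref{lem:support}, any point active for
$s$ has reach greater than $\rho(y)$ and so lies outside $C(U_j)$. Thus popping $s$
is safe.

It remains to see that this $y$ is rejected. Suppose it covers $Z\cap U_j$. Since
$\rho(y)>\rho(\opt(U))$, it fails to cover some $h\in Z$ with $u_j\prec h$. Let $g$
be the highest entry not covered by $y$, and $g'$ the entry directly above it.
Lemma~\ref{lem:local} gives $y\in K(g,h)$. By Lemma~\ref{lem:threshold}(a),
$\rho(y)\le\low(g')\le\low(s)$, so $y$ is rejected.
\end{proof}

We now know both ends of every frontier $F_j=F(U_j)$, each with a defining set of
at most two points. Consider the stack for the sign $+$ after step $j$. A
\emph{breakpoint} of $F_j$ is an interior point of the curve at which $\rho^+$
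equals $\low(s)$ for an entry $s$. The breakpoints cut $F_j$ into \emph{arcs}. The
\emph{label} of an arc is the highest entry $s$ with $\low(s)<\rho^+$ in the
interior of the arc. For $j=0$ there is one arc, with an empty label.

\begin{lemma}\label{lem:arcs}
An arc with label $a$ is a subcurve of $F(a)$.
\end{lemma}
\begin{proof}
By (G1), all but finitely many points $x$ of the arc have at most one tight point
in $U_j$. If there is none, then $x\in F(\emptyset)$ and so $x\in F(a)$. If $\mu$ is
the only one, then $x\in F(\mu)\subseteq K(\mu)$, so $x$ is active for $\mu$. For $x$
interior to the arc, Lemma~\ref{lem:prefix} and~\eqref{eq:active} give $\mu=a$. The
claim follows since $F(a)$ is closed.
\end{proof}

An entry $s$ always has the same entry $s'$ below it. So it defines at most one
breakpoint over all $j$, namely the point of $F(s)$ with $\rho^+=\low(s)$. This point
also lies on $F(s')$, hence on $\sigma$ or on the circles of both $s$ and $s'$. By
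Lemma~\ref{lem:circles} we find it in $O(\log n)$ time: among such points of
$C(s)\cap K(s)$ with $\rho^+=\low(s)$, it has the largest $\rho^-$. In total there
are $O(m)$ distinct breakpoints and $O(m)$ distinct arcs joining two breakpoints. By
undoing the stack operations we obtain the frontiers in order of decreasing $j$, in
a form that allows binary search by either reach.

\subsection{Traversing the Frontiers}
In this subsection the sign is $-$, so
$\dots\prec l_2\prec l_1\prec u_1\prec u_2\prec\cdots$. We maintain a pair $(i,j)$
with $C(U_j\cup L_i)\ne\emptyset$ and the \emph{current center}
$x=\opt(U_j\cup L_i)$. By Lemma~\ref{lem:frontier}(c), $x$ is the leftmost point of
$F_j$ covering $L_i$. We also keep a set $Z\subseteq U_j$ of at most two points with
$x=\opt(Z\cup L_i)$. It is the label of the arc on which $x$ was found, or the
defining set of the left end of $F_j$.

We start at $(0,|U|)$. Operation \textsc{Insert} tries to increase $i$. If it fails,
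operation \textsc{Delete} decreases $j$, and we try again. We stop when $i=|L|$ or
when \textsc{Insert} fails with $j=0$. The value of $j$ at the time $l_i$ is inserted
is the answer for $i$.

We keep a second stack, of points of $L_i$, with a value $\high$ for each entry. The
bottom entry is $l_1$, with $\high(l_1)=+\infty$. After a later point $b$ is inserted
and $x$ and $Z$ are updated, we pop the top entry $\mu$ while
$\tau_Z(b,\mu)\ge\high(\mu)$. Then we push $b$ with $\high(b)=\tau_Z(b,\mu)$, where
$\mu$ is the remaining top entry. The values $\high$ decrease upward.
\textsc{Delete} will pop an entry $\mu$ only if $\high(\mu)$ is less than the reach of
the new center.

We say that the current center $z$ is \emph{held by} $\mu\in L_i$ if $\mu$ is tight
and $z=\opt(\mu,a)$, where $a\in U_j$ or $a$ is the empty label.

\begin{lemma}\label{lem:held}
If the current center $z$ is held by $\mu$, then $\mu$ is on the second stack,
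$\rho(z)\le\high(\mu)$, and $\high(g)<\rho(z)$ for every entry $g$ above $\mu$.
\end{lemma}
\begin{proof}
The point $\mu$ supports $z$. Since $z\in F(a)$, it lies on $\sigma$ or on the circle
of $a$. By (G2), no other point of $L_i$ is tight at $z$.

Let $x\neq z$ be any earlier center from the insertion of $\mu$ on. We claim that
$\rho(x)<\rho(z)$. A deletion that changes the center increases $\rho$. If some
insertion changes the center between $x$ and $z$, consider the first one. It inserts
a point $g\prec\mu$ and discards a center in $E(g,\mu)$ whose reach is at least
$\rho(x)$. The claim then follows from Lemma~\ref{lem:support}.

Now let $x$ and $Z$ be as they were when $\mu$ was pushed. If $z=x$, then $z\in K(Z)$
by (O3). Otherwise the claim shows that $z$ fails to cover some $h\in Z$. This point
has been deleted, so it follows all of $U_j$. As $x$ covers $\mu$, $a$ and $h$,
Lemma~\ref{lem:local} gives $z\in K(\mu,h)$. In both cases
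$\rho(z)\le\high(\mu)$ by Lemma~\ref{lem:threshold}(a).

By the claim, no deletion has popped $\mu$. By Lemma~\ref{lem:threshold}(b), the
threshold of $(g,\mu)$ is less than $\rho(z)$ for every $g$ inserted after $\mu$. So no
insertion has popped $\mu$, and the entries above it have $\high<\rho(z)$.
\end{proof}

\paragraph{Operation \textsc{Insert}.}
Let $b=l_{i+1}$. If $x$ covers $b$, the center stays. Otherwise the new center must lie
to the right of $x$ on $F_j$. Any point $y$ there that covers $b$ also covers $L_i$.
Indeed, if it missed $l\in L_i$, then $x$ would beat $y$ at $e^-$ and $l$ but not at $b$
and $e^+$, contrary to Lemma~\ref{lem:interval}. So we need the first point $y$ to the
right of $x$ that covers $b$, and we fail if there is none.

We visit the arcs from $x$ rightward, regarding each as open at its left end. By
Lemmas~\ref{lem:frontier} and~\ref{lem:arcs}, if $y$ lies on an arc with label $a$, then
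$y=\opt(a,b)$. For each arc we compute this point and test by its reach whether it lies
on the arc and to the right of $x$.

When the test fails on an arc that joins two breakpoints and lies to the right of $x$,
no point of that arc covers $b$, and we mark it. All later searches are for points that
cover $b$, so they can skip marked arcs. For this we keep the unmarked arcs of the
current stack in a balanced search tree. One call then takes $O(\log(n+m))$ time, plus
the same amount for each arc that it marks.

\paragraph{Operation \textsc{Delete}.}
We must find $x'=\opt(U_{j-1}\cup L_i)$. It is the left end of $F_{j-1}$ if $i=0$ or
$F_{j-1}$ is a point. Otherwise we start at an arc of $F_{j-1}$ on which $\rho$ takes the
value $\rho(x)$, or at the rightmost arc if all values are larger. We keep the invariant
that $x'$ is on the current arc or to its left.

Let $a$ be the label of the current arc, $s$ the value of $\rho$ at its left end, $\mu$
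the top of the second stack, and $y=\opt(\mu,a)$. We repeat the following.
\begin{enumerate}[1.]
\item If $\rho(y)<s$ and $\rho(y)\le\high(\mu)$, return $y$.
\item Otherwise, if $\high(\mu)<s$, pop $\mu$.
\item Otherwise move to the next arc on the left. If there is none, return the left end
of $F_{j-1}$.
\end{enumerate}

To see that this is correct, suppose that $\rho(x')<s$ and $\rho(x')\le\high(\mu)$. Then
$x'$ is on the current arc, and the points of the arc just to its left do not cover
$L_i$. By Lemma~\ref{lem:frontier}, $x'=\opt(\mu',a)$ for some tight $\mu'\in L_i$.
Lemma~\ref{lem:held} forces $\mu'=\mu$, so $x'=y$. Since $\rho(x')\le\rho(y)$ always
holds, this justifies case~1. It also shows that outside case~1 we have $\rho(x')\ge s$
or $\rho(x')>\high(\mu)$. In case~2 this gives $\rho(x')>\high(\mu)$, so the pop is
allowed. In case~3 it gives $\rho(x')\ge s$, so the invariant is kept.

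Every breakpoint $z$ that we pass, except possibly the first, has
$\rho(x)<\rho(z)\le\rho(x')$. It covers $L_i$ by Lemma~\ref{lem:frontier}(b). By the
optimality of $x$, it lies in $C(U_{j-1})\setminus C(U_j)$. This happens for only one
value of $j$, so all deletions together pass $O(m)$ breakpoints.

\begin{theorem}\label{thm:decision}
Given a chord and $r>0$, we can find all $i$ with
$\min_j\max\{r_1(i,j),r_2(i,j)\}<r$ in $O(n+m\log m)$ expected time using $O(n+m)$ space.
\end{theorem}
\begin{proof}
The frontiers are computed in $O(T(m))$ expected time. The traversal makes $O(m)$ calls,
pops $O(m)$ entries, marks $O(m)$ arcs and passes $O(m)$ breakpoints, each at a cost of
$O(\log(n+m))$. Combining the runs for $H$ and $H'$ gives, for each $i$, the largest $j$
with $r_1(i,j)<r$. Exchanging $e^+$ and $e^-$ and reversing the lists gives the smallest
$j$ with $r_2(i,j)<r$. We report $i$ if both exist and the second is at most the first.
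\end{proof}

\section{Optimization Algorithm for a Chord}
We can afford only a constant expected number of calls to the decision algorithm. To make
each call effective, we evaluate many radii at once. A \emph{window} is an interval in the
cyclic order of $Q$.

\begin{lemma}\label{lem:batch}
For $k=O(m^{1/5})$ given windows $W$, all values $\rad(W+o)$ can be computed in
$O(n+m\log m)$ expected time.
\end{lemma}
\begin{proof}
We run Clarkson's method for all windows together. Start with $S=\emptyset$. In each round,
add $\lceil\sqrt m\rceil$ random points of $Q$ to $S$, and compute the smallest disk of
$(W\cap S)+o$ for every $W$. Then add to $S$ each point that lies outside the disk of some
window containing it. While the disk of $W$ is wrong, each round adds a new member of a
fixed basis of $W+o$. So four rounds suffice. By Lemma~\ref{lem:clarkson} the expected size
of $S$ is $O(k\sqrt m)$, and computing the disks takes $O(k^2\sqrt m\log^2n)=O(n+m)$
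expected time.

It remains to find the points to be added. Consider two of the disks, $X=D_{r_1}(x)$ and
$Y=D_{r_2}(y)$. If $|r_1-r_2|\ge d(x,y)$, one contains the other. Otherwise prolong
$\pi(y,x)$ beyond $x$ until it reaches $\bd P$ or the circle of $X$, at a point $z$. The
function $f$ that defines beating has $f(z)=f(x)<0$, and $z$ is the last point of $X\cup Y$
on some ray. So we know a ray at which $X$ beats $Y$, and symmetrically one at which it does
not. By Lemma~\ref{lem:interval}, two binary searches now find the interval of $Q$ on which
$X$ beats $Y$. Each comparison takes $O(\log n)$ time by Lemma~\ref{lem:circles}(a).

The ends of these intervals and of the windows cut $Q$ into $O(k^2)$ blocks. Within a block,
the subsets covered by the disks are ordered by inclusion, and we know the order. So in
$O(k)$ time we find a disk that covers the least among those whose windows contain the
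block. One distance query per point finishes the round. The cost is
$O(k^2\log m\log n+k^3+m\log n)$.
\end{proof}

\begin{theorem}\label{thm:opt}
Given a chord, a pair $(i,j)$ minimizing $\max\{r_1(i,j),r_2(i,j)\}$ can be computed in
$O(n+m\log m)$ expected time using $O(n+m)$ space.
\end{theorem}
\begin{proof}
Let $s=\lceil m^{1/10}\rceil$ and $\varphi(i)=\min_j\max\{r_1(i,j),r_2(i,j)\}$. As $j$ grows,
$r_1$ does not decrease and $r_2$ does not increase. So $\varphi(i)$ is attained at the last
$j$ with $r_1<r_2$ or at the first $j$ with $r_1\ge r_2$. An $(s+1)$-ary search finds these in
$O(1)$ stages. For $s$ values of $i$ together, each stage evaluates $O(s^2)$ windows, which is
one application of Lemma~\ref{lem:batch}.

Initially all indices $i$ are alive. In each round we evaluate $\varphi$ at $s$ random live
indices, or at all of them if fewer remain. Let $r$ be the smallest value found. We use
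Theorem~\ref{thm:decision} to keep only the indices with $\varphi(i)<r$. Of $N$ live indices,
at most $N/(s+1)$ survive in expectation. So the probability that any index survives $10+t$
rounds is at most $2^{-t}$, and the expected number of rounds is $O(1)$. When none survives,
the best pair found is optimal.
\end{proof}

\section{Computing an Optimal Two-Center}
\begin{theorem}\label{thm:main}
A geodesic two-center of any $m$ points in a simple $n$-gon can be computed by a Las Vegas
algorithm in $O(n+m\log m)$ expected time using $O(n+m)$ space.
\end{theorem}
\begin{proof}
Inputs with at most two distinct points are trivial. Otherwise we preprocess $P$, compute $o$
and $B$, and sort $Q$ around $o$. We collect the bipartitions of Lemma~\ref{lem:unshared}, the
bipartition given by Theorem~\ref{thm:opt} for each chord of Lemma~\ref{lem:chord}, and
$(Q,\emptyset)$. The last is optimal if $r^*=R$. If $r^*<R$, one of the others is optimal,
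whether or not $o$ is shared. We compute the two centers of each of these $O(1)$ bipartitions
and return the best pair. Every step is within the stated bounds.
\end{proof}

This running time is optimal in the algebraic decision tree model. The optimal radius can
depend on $\Omega(n)$ vertices of $P$, for example when it is half the length of a geodesic
along a reflex chain. When $P$ is a large triangle, the problem is the planar one, which needs
$\Omega(m\log m)$ time by a reduction from the maximum gap problem~\cite{Eppstein}. The
component counting behind that bound also applies to the average depth of a decision tree, and
hence to Las Vegas algorithms. We leave open whether $O(n+m\log m)$ time can be achieved
deterministically.

\end{document}
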